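\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\ph{\varphi}
\def\eps{\varepsilon}

\newtheorem{conj}{Conjecture}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{permthm}{Permanent Theorem}
\newtheorem*{structlem}{Structure Lemma}
\newtheorem*{exchlem}{Exchange Lemma}
\newtheorem*{placelem}{Placement Lemma}
\newtheorem*{liftlem}{Lifting Lemma}

\begin{document}
\title{Graphs of minimum degree at least four are antimagic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph with $m$ edges is antimagic if its edges can be labeled bijectively
with $1,\ldots,m$ so that no two vertices have the same sum of incident labels.
We prove that every graph of minimum degree at least 4 is antimagic, and that
this remains true when an arbitrary real weight is added to the sum at each
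vertex. No regularity, connectivity, or lower bound on the order is assumed.
The best previous bound on the minimum degree was 7, due to Deng and Yu.
The weighted statement is false for minimum degree 2.
\end{abstract}

\section{Introduction}
In a magic square, all rows and columns have the same sum. If we view the rows
and columns as the vertices of $K_{n,n}$ and the cells as its edges, then the
square becomes a numbering of the edges under which all vertices look alike.
This note concerns numberings that tell all vertices apart.

Our graphs are finite and simple. A \emph{labeling} of a graph $G$ with $m$
edges assigns the integers $1,\ldots,m$ to the edges, each exactly once. It is
\emph{antimagic} if the sums $\sum_{e\ni v}f(e)$, where $f(e)$ is the label of
$e$, are distinct for distinct vertices $v$. A graph with such a labeling is
also called antimagic. The central problem is due to Hartsfield and Ringel.

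\begin{conj}[\cite{HR90}]
\label{conjHR}
Apart from $K_2$, all connected graphs are antimagic.
\end{conj}

Regular graphs were settled in several stages. Cranston~\cite{Cra09} handled
the bipartite case, and Liang and Zhu~\cite{LZ14} the cubic case.
Cranston~\cite{Cra13} (see also~\cite{CLZ15}) extended the latter result to all
odd degrees at least 3, by labeling the layers of a breadth-first search in
turn. Even degrees were then treated by Chang, Liang, Pan, and
Zhu~\cite{CLPZ16} and by B\'erczi, Bern\'ath, and Vizer~\cite{BBV15}.

A second line of work replaces regularity by a lower bound on the degrees.
Alon, Kaplan, Lev, Roditty, and Yuster~\cite{AKLRY04} showed that minimum degree
$c\log n$ suffices for $n$-vertex graphs, where $c$ is an absolute constant.
Eccles~\cite{Ecc16} proved Conjecture~\ref{conjHR} for average degree at least
4182. Very recently, Gao and Shan~\cite{GS26} proved it for all graphs with at
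least $10^{795}$ vertices.

The work closest to ours is that of Deng and Yu~\cite{DY26}, which applies to
graphs of every order and gives a stronger conclusion. A graph is
\emph{weighted-$0$-antimagic}~\cite{WZ12,MZ18} if for every
$w:V(G)\to\mathbb{R}$ some labeling $f$ makes the weighted sums
$w(v)+\sum_{e\ni v}f(e)$ distinct. Deng and Yu proved that minimum degree at
least 7 guarantees this property. Minimum degree 2 does not, as is shown by a
4-cycle with weights $0,1,0,1$ in cyclic order~\cite{MZ18}. They proposed the
following.

\begin{conj}[\cite{DY26}]
\label{conjDY}
All graphs of minimum degree at least 3 are weighted-$0$-antimagic.
\end{conj}

Here we show that every graph of minimum degree at least 4 is
weighted-$0$-antimagic. So for each $k\ge 4$, the theorem on $k$-regular graphs
holds with arbitrary weights and needs only minimum degree $k$. We do not
settle Conjecture~\ref{conjDY} for graphs that have a vertex of degree 3.

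\section{Main Result}
We write $\Z_k$ for the integers modulo $k$, and $N(S)$ for the set of vertices
with a neighbor in $S$. A \emph{claw} is a set of three edges with a common
end, its \emph{center}; the other three ends are its \emph{leaves}. A claw need
not be induced. We will need four lemmas. The first divides the vertices
according to their roles in the labeling.

\begin{structlem}
Let $H$ be a graph of minimum degree at least 4. There is a partition of $V(H)$
into sets $A$, $B$, $C$, with a perfect matching $M$ between $A$ and $B$, such
that
\begin{enumerate}
\item[(i)] each vertex of $A$ has at least three neighbors outside $A$;
\item[(ii)] each vertex of $C$ has at least two neighbors in $B$;
\item[(iii)] $|E(H)|\ge 3(|A|+|C|)$; and
\item[(iv)] if $C\ne\emptyset$, then $H-A$ has at least $2|C|+1$ edges.
\end{enumerate}
\end{structlem}
\begin{proof}
Call a vertex set \emph{sparse} if each of its vertices has at least three
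neighbors outside it. Subsets of sparse sets are sparse, and so is every set
that induces a subgraph of maximum degree at most 1. Choose a largest sparse
set $P$ and, subject to that, maximize the number of edges of $H-P$. Let
$Q=V(H)\setminus P$. If $S\subseteq Q$ is sparse, then so is
$(P\setminus N(S))\cup S$. Hence
\begin{equation}
\label{expand}
|N(S)\cap P|\ge |S| \qquad\text{for every sparse } S\subseteq Q.
\end{equation}

Among the sets $S\subseteq Q$ that induce maximum degree at most 1, choose a
largest one and, subject to that, one spanning the fewest edges. Each
$q\in Q\setminus S$ has at least two neighbors in $S$ (this is a standard
argument; see Favaron~\cite{Fav85}). Otherwise, since $q$ cannot be added to
$S$, it has exactly one neighbor $q'\in S$, and $q'$ has a neighbor in $S$.
Replacing $q'$ by $q$ then decreases the number of edges.

By~\eqref{expand} and the marriage theorem, $S$ can be matched into $P$. Using
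augmenting paths, we obtain a maximum matching $M$ between $P$ and $Q$ that
covers $S$. Let $A\subseteq P$ and $B\subseteq Q$ be the sets covered by $M$.
Let $C_P=P\setminus A$, $C_Q=Q\setminus B$, and $C=C_P\cup C_Q$. Clearly (i)
holds. No edge joins $C_P$ to $C_Q$, so each vertex of $C_P$ has at least three
neighbors in $B$. Each vertex of $C_Q$ has at least two neighbors in
$S\subseteq B$. This proves (ii). By~\eqref{expand}, each vertex of $C_Q$ also
has a neighbor in $P$, so $C_Q$ is sparse.

Let $P_1$ consist of $C_P$ and all vertices of $P$ reachable from $C_P$ by
$M$-alternating paths. Let $B_1=N(P_1)\cap Q$. Since $M$ is maximum,
$B_1\subseteq B$, and $M$ matches $B_1$ with $P_1\cap A$. So $M$ matches
$B_2=B\setminus B_1$ with $P_2=P\setminus P_1$. No edge joins $C_Q$ to $P_1$,
so~\eqref{expand} gives $|C_Q|\le |P_2|$. At least $3|P_1|$ edges join $P_1$ to
$B_1$. Therefore
\[
\sum_{v\in B}d(v)\ \ge\ 3|P_1|+4|P_2|\ \ge\ 2(|P|+|C_Q|)\ =\ 2(|A|+|C|).
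\]
The remaining degrees sum to at least $4(|A|+|C|)$, and (iii) follows.

Suppose that (iv) fails. At least $2|C|+|C_P|$ edges join $C$ to $B$. So
$P=A$, both $B$ and $C$ are independent, and each vertex of $C$ has exactly two
neighbors in $B$, hence at least two in $A$. Choose adjacent vertices $c\in C$
and $b\in B$, and let $P'=(B\setminus\{b\})\cup\{c\}$. This set spans only one
edge, so it is sparse, and $|P'|=|P|$. The graph $H-P'$ has at least $2(|C|-1)$
edges between $C\setminus\{c\}$ and $A$, and at least three edges at $b$. Thus
it has more edges than $H-P$, a contradiction.
\end{proof}

The next lemma is proved by the exchange argument of M.~Hall~\cite{Hal52}.
We include the proof because we need the labels to come from an arbitrary
subset of the group.

\begin{exchlem}
Let $p_1,\ldots,p_j\in\Z_k$, and let $L\subseteq\Z_k$ have size $j+1$. There
are distinct $\ell_1,\ldots,\ell_j\in L$ such that the sums $p_i+\ell_i$ are
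distinct. If $L\ne\Z_k$, then we may also require all these sums to differ from
a given $\tau\in\Z_k$.
\end{exchlem}
\begin{proof}
We prove the first statement by induction on $j$, the case $j=0$ being trivial.
We show moreover that $\ell_j$ can be any prescribed $a_0\in L$. Choose
$\ell_1,\ldots,\ell_{j-1}$ from $L\setminus\{a_0\}$ by induction, and let $a_1$
be the unused element of that set. Put $\kappa=p_j+a_0+a_1$ and $i_0=j$. For
$h=1,2,\ldots$, if $\kappa-a_h=p_i+\ell_i$ for some $i<j$, then let $i_h=i$ and
$a_{h+1}=\ell_i$; otherwise stop. The term $a_{h+1}$ determines $a_h$ and is
never equal to $a_1$. So $a_1,a_2,\ldots$ are distinct, and the process stops,
say at $h=g$.

For $0\le h<g$, give index $i_h$ the label $a_h$. The labels are still
distinct, and the sum at $i_h$ is now $\kappa-a_{h+1}$. So the new sums are the
$j-1$ old sums together with $\kappa-a_g$, which differs from all of them.

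For the second statement, choose $a_0\notin L$ and set $p_{j+1}=\tau-a_0$. Now
apply what we just proved to $L\cup\{a_0\}$, prescribing $\ell_{j+1}=a_0$.
\end{proof}

We will sometimes decide which labels appear at a vertex before deciding which
edge carries each one. The third lemma makes that second decision.

\begin{placelem}
Suppose that each element $x$ of a finite set has a set $N_x$ of at least two
vertices and owns at most $|N_x|$ tokens, exactly one of which is marked. Some
disjoint pairs of tokens are given, each consisting of a marked and an unmarked
token. Then the tokens of each $x$ can be placed on distinct vertices of $N_x$
so that paired tokens lie on different vertices. Moreover, the positions of all
unpaired marked tokens can be prescribed.
\end{placelem}
\begin{proof}
Draw an arc $x\to x'$ if the marked token of $x$ is paired with a token of
$x'$. We ignore loops, since the tokens of one owner are separated in any case.
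Every outdegree is at most 1. A directed cycle of length $h$ involves $2h$
tokens, and the constraints among them form a cycle of length $2h$. Even cycles
are 2-choosable~\cite{ERT80}, so we can place these tokens. Also place the
marked token of each $x$ of outdegree 0, as prescribed if it is unpaired.
Whenever the marked token of some $x$ has been placed, put the remaining tokens
of $x$ on distinct vertices of $N_x$ not yet used by $x$. Now work backward
along the arcs. If $x\to x'$, where $x'$ is finished and $x$ is not, then the
marked token of $x$ must avoid only one vertex, so we can finish $x$.
\end{proof}

The last lemma turns a suitable labeling modulo $k$ into an antimagic labeling.
It relies on the following recent theorem of Wu and Yang~\cite{WY26}, which we
quote in the form given in~\cite[Section 2]{Hyp26}.

\begin{permthm}
Suppose that a real matrix has $N\ge 1$ rows, and that every set of $j\ge 1$
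rows has nonzero entries in at least $2j-1$ columns. Then some $N$ columns form
a square matrix with nonzero permanent.
\end{permthm}

Let $G$ have $m$ edges and integer vertex weights $w$, and let $3k\le m$.
A \emph{pattern} is a map $\ph:E(G)\to\Z_k$ that takes each value as often as
the list $1,\ldots,m$ does modulo $k$, together with an ordering
$e_1,\ldots,e_q$ of each \emph{class} $\ph^{-1}(r)$. Always $q\ge 3$, and we
call $\{e_1,e_2,e_3\}$ the \emph{core} of the class. Write
$s(v)=w(v)+\sum_{e\ni v}\ph(e)\in\Z_k$. A \emph{conflict} is a pair of distinct
vertices $\{u,v\}$ with $s(u)=s(v)$.

Given a conflict $\{u,v\}$, let $\chi(e)$ be 1 if $e$ contains $u$ but not $v$,
let it be $-1$ if $e$ contains $v$ but not $u$, and let it be 0 otherwise. The
three edges of a core \emph{serve} the conflict if $\chi$ is not constant on
that core. An edge $e_i$ with $i\ge 4$ \emph{serves} it if
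\[
\chi(e_1)+\cdots+\chi(e_{i-1})\ne (i-1)\chi(e_i).
\]
An edge serves a set of conflicts if it serves at least one of them. If an edge
with $\chi(e)=1$ fails to serve $\{u,v\}$, then $\chi=1$ on the whole core of
its class. This gives the following rule.
\begin{enumerate}
\item[$(*)$] An edge containing $u$ but not $v$ serves the conflict $\{u,v\}$,
unless the core of its class is a claw with center $u$ that does not have $v$
as a leaf.
\end{enumerate}

\begin{liftlem}
Suppose that $G$ has a pattern in which every nonempty set $I$ of conflicts is
served either by at least $3|I|-2$ edges, or by $3|I|-3$ edges that do not all
lie in cores. Then $G$ has a labeling with distinct weighted sums.
\end{liftlem}
\begin{proof}
Consider a class $e_1,\ldots,e_q$, and let $r,r+k,\ldots,r+(q-1)k$ be the
labels in $\{1,\ldots,m\}$ with its residue. Introduce for this class variables
$\xi_1,\xi_2\in\{0,1,2\}$ and $\eps_4,\ldots,\eps_q\in\{0,1\}$. Put
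$g_1=\xi_1$, $g_2=\xi_2$, $g_3=3-\xi_1-\xi_2$, and $g_i=(i-1)(1-\eps_i)$ for
$i\ge 4$. Let
\[
f(e_i)=r+k\Bigl(g_i+\sum_{h>\max\{i,3\}}\eps_h\Bigr).
\]
If $\xi_1\ne\xi_2$, then $f$ uses each of the $q$ labels once. Indeed, $\xi_1$
and $\xi_2$ rank the core, and each later edge $e_i$ is ranked above all its
predecessors if $\eps_i=0$ and below all of them if $\eps_i=1$. Since
$f\equiv\ph\pmod k$, two weighted sums can be equal only at a conflict. So it
suffices to make the following affine functions simultaneously nonzero:
$\xi_1-\xi_2$ for each class, and the difference of the two weighted sums for
each conflict.

Form the coefficient matrix of the linear parts of these functions, with two
identical columns for each $\xi$-variable and one column for each
$\eps$-variable. In the row of a conflict, the coefficient of $\xi_i$ is
$k(\chi(e_i)-\chi(e_3))$, and that of $\eps_i$ is
$k(\chi(e_1)+\cdots+\chi(e_{i-1})-(i-1)\chi(e_i))$.

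Take the rows of a set $I$ of conflicts and a set $J$ of classes. Suppose that
$I$ is served by $\alpha$ cores and by $\beta$ other edges. Each class in $J$
contributes four $\xi$-columns that are nonzero in these rows, and each other
class whose core serves $I$ contributes at least two. So at least
$2|J|+2\alpha+\beta$ columns are nonzero in these rows. If $I\ne\emptyset$,
then our hypothesis gives
\[
2\alpha+\beta=\tfrac23(3\alpha+\beta)+\tfrac13\beta>2|I|-2.
\]
Thus the Permanent Theorem applies. The nonzero permanent it provides is a
positive multiple of the coefficient of a top-degree monomial in the product of
our affine functions. This monomial has degree at most 2 in each $\xi$-variable
and at most 1 in each $\eps$-variable. By the Combinatorial
Nullstellensatz~\cite{Alo99}, a polynomial cannot vanish on a grid in which
each variable has more values than its exponent in some fixed top-degree
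monomial. Hence the product is nonzero at some allowed point.
\end{proof}

We are now ready for the theorem. Like Deng and Yu~\cite{DY26}, we reserve a
spanning star forest and use Hall's argument to make partial sums congruent at
one end of each edge of a matching. Earlier forms of this idea appear
in~\cite{Cra09} and~\cite{Ecc16}. Deng and Yu then separate two groups of
vertices by their residues modulo 3. We instead let the two groups collide
modulo $k$, and remove the collisions with the Lifting Lemma.

\begin{mainthm}
Every graph of minimum degree at least 4 is weighted-$0$-antimagic, and hence
antimagic.
\end{mainthm}
\begin{proof}
Let $G$ have $m$ edges and weights $w$. We start with two reductions, both
noted in~\cite{DY26}. We may assume that $w$ is integral, since a labeling that
works for $\lfloor w\rfloor$ also works for $w$. If both ends of some edge have
degree at least 5, then we label it $m$, add $m$ to the weights of its ends,
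and delete it. So we may assume that every edge has an end of degree 4.

Apply the Structure Lemma to each component, and let $A$, $B$, $C$, and $M$ be
the unions of the resulting sets. Our plan is to build a pattern in which the
partial sums on $A$, omitting the edges of $M$, are all equal. Permuting the
residues on $M$ then merely permutes the sums on $A$. This lets us first
separate the sums on $A\cup C$ and afterwards those on $B$, with at most one
exception each time. The conflicts will thus be almost pairwise disjoint.
Along the way we prevent cores from being claws, so that $(*)$ supplies enough
serving edges. The basic count is as follows.
\begin{enumerate}
\item[$(**)$] If at most one core is a claw, then every nonempty set $I$ of
pairwise disjoint conflicts is served by at least $3|I|-1$ edges.
\end{enumerate}
Indeed, by $(*)$, all but at most one of the $2|I|$ vertices involved are
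incident with at least three serving edges, and
$\lceil 3(2|I|-1)/2\rceil=3|I|-1$.

Below, each token carries a residue. Placing a token of $x$ on a vertex $u$
means giving its residue to the edge $xu$.

\medskip\noindent\textbf{Case 1: $C=\emptyset$.}
Let $k=|A|+1$. By (i) we have $|A|=|B|\ge 3$, so $m\ge 4|A|\ge 3k$.

We first choose disjoint edges $e',e''\notin M$. If two vertices of $A$ each
have at least four neighbors in $B$, then take one edge to $B$ from each.
Otherwise at most $3(|A|-1)+|B|=4|B|-3$ edges join $A$ to $B$, so each of $A$
and $B$ spans at least two edges; take $e'$ inside $A$ and $e''$ inside $B$.
Either way, each $a\in A$ has two edges to $B$ outside $M\cup\{e',e''\}$.
Reserve two such edges, and let $N_a$ be the set of their ends in $B$. Reserve
$M$ as well. If $B$ is not independent, also reserve an edge $e^\circ\ne e''$
inside $B$.

From the residues of $1,\ldots,m$, set aside three copies of
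$\Z_k\setminus\{0\}$, and also one 0 if $e^\circ$ exists. Give the remaining
residues to the unreserved edges, with $\ph(e')=\ph(e'')=0$. For $a\in A$, let
$p(a)$ be $w(a)$ plus the residues assigned so far at $a$. The Exchange Lemma,
with $L=\Z_k$, gives distinct residues $y(a)$ such that the sums $p(a)+y(a)$
are distinct. After adding a constant, we may assume that no $y(a)$ is 0. For
any $t\in\Z_k$, the residues
\[
z(a)=t-p(a)-y(a)
\]
are distinct. If $B$ is independent, choose $t$ so that no $z(a)$ is 0.
Otherwise, choose $t$ so that $z(a)\ne y(a)$ for all $a$, and give $e^\circ$
the residue missed by $z$. Each $a$ excludes only one value of $t$, so these
choices are possible.

Give each $a$ a marked token carrying $z(a)$ and an unmarked token carrying
$y(a)$. Pair tokens with equal residues, and apply the Placement Lemma. Only
$M$ now lacks residues. By the Exchange Lemma, we can give its edges distinct
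residues so that $s$ is injective on $B$. Again we add a constant so that 0 is
unused. All partial sums on $A$ equal $t$, so $s$ is injective on $A$ too.
Hence the conflicts are pairwise disjoint, and each has one vertex in $B$.

Let the core of class 0 contain $e'$ and $e''$. For $r\ne 0$, let the core
consist of the three reserved edges with residue $r$. If $B$ is independent,
then by our placement no core is a claw centered in $B$. By $(*)$, each
conflict is then served by at least three edges at its vertex in $B$, and these
edges are distinct for distinct conflicts. If $B$ is not independent, then
paired tokens have different owners and different positions, so they lie on
disjoint edges. Thus only a core containing $e^\circ$ can be a claw, and $(**)$
applies. In both situations the Lifting Lemma finishes the proof.

\medskip\noindent\textbf{Case 2: $C\ne\emptyset$.}
Let $X=A\cup C$ and $k=|X|$. By (iii), $m\ge 3k$. Fix $c^*\in C$, and let $K$
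be its component. Call $K$ \emph{tight} if it is 4-regular and contains no
other vertex of $C$. Suppose that $K$ is tight, with $2h+1$ vertices. Since
$h\ge 2$, it has $4h+2>3(h+1)$ edges, so $m>3k$. By (iv), at most $4h-1$ edges
of $K$ meet its $h$ vertices in $A$. So when $K$ is tight, we may fix an edge
$e_0$ of $K$ with both ends in $A$.

\smallskip\noindent\emph{Step 1: Equalizing the partial sums on $A$.}
For $a\in A$, let $\sigma(a)$ be the edge of $M$ at $a$. Let $N_a$ consist of
the neighbors of $a$ outside $A$, other than its partner in $M$, and give $a$
exactly $|N_a|$ tokens. For $c\in C$, let $N_c$ consist of its neighbors in
$B$, and give $c$ exactly $|N_c|-1$ tokens. Once these are placed, the
remaining edge from $c$ to $B$ will be called $\sigma(c)$. By (i) and (ii),
$|N_x|\ge 2$ for all $x\in X$. Mark one token of each $x\in X$.

A \emph{slot} is an unmarked token, or an edge lying inside one of $A$, $B$,
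and $C$. There are $m-2k$ slots. From the residues of $1,\ldots,m$, set aside
one copy of $\Z_k$ for the marked tokens and one for the edges $\sigma(x)$. The
remaining multiset $R$ contains every residue and will fill the slots.

Reserve one unmarked token of each $a\in A$. By (ii) and (iv), $G-A$ has more
than $2|C|$ edges. So we can also reserve a \emph{spare} slot that is a token
of a vertex in $C$, or an edge inside $B$ or $C$. Remove from $R$ a set $Y$ of
$|A|+1\le k$ distinct residues, and give the rest of $R$ to the unreserved
slots. If $K$ is tight, give $e_0$ a residue that occurs at least twice in $R$;
one exists because $m>3k$.

For $a\in A$, let $p(a)$ be $w(a)$ plus the residues assigned so far to its
tokens and its edges inside $A$. The Exchange Lemma gives distinct $y(a)\in Y$
such that the sums $p(a)+y(a)$ are distinct. Put $y(a)$ on the reserved token
of $a$, and put the unused element of $Y$ in the spare slot. Extend
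$z(a)=-p(a)-y(a)$ to a bijection $z:X\to\Z_k$. The marked token of $x$ will
carry $z(x)+t$, where $t$ is chosen in Step 2. However the tokens are placed,
the partial sum at each $a\in A$, omitting $\sigma(a)$, will equal $t$.

\smallskip\noindent\emph{Step 2: Placing the tokens.}
For each residue $r$, choose a slot $\rho(r)$ that carries $r$. We never choose
$e_0$, and for at least one $r$ we choose a token. Call a pair
$(x,r)\in X\times\Z_k$ \emph{bad} if
\begin{enumerate}
\item[(a)] $x\in A$, and $\rho(r)$ is a token of $x$ or an edge at $x$; or
\item[(b)] $\rho(r)$ is an edge inside $B$ whose set of ends is $N_x$.
\end{enumerate}
Each $r$ lies in at most two bad pairs. This is clear unless $\rho(r)$ is an
edge inside $B$. Such an edge has an end of degree 4, and that end has at most
two edges to $X$ outside $M$. If $\rho(r)$ is a token, then $r$ lies in at most
one bad pair. So there are fewer than $2k$ bad pairs. Each pair satisfies
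$r=z(x)+t$ for exactly one $t$. Hence we can choose $t$ so that at most one bad
pair satisfies this equation.

Pair the marked token carrying $r$ with $\rho(r)$ whenever $\rho(r)$ is a
token. If instead $\rho(r)$ is an edge inside $B$, prescribe for the marked
token a position off that edge; this is possible unless (b) holds for its
owner. Apply the Placement Lemma.

For each $r$, consider the two edges given by the marked token carrying $r$
and by $\rho(r)$. If they share a vertex $v$, say that $r$ is \emph{centered
at} $v$. Since $G$ is simple, there is at most one such $v$. Let $x$ own the
marked token. No token is placed on a vertex of $A$, so if $v\in A$, then $v=x$
and (a) holds. If $v\in B$, then $v$ is the position of the marked token, and
our placement forces (b). Thus at most one residue is centered in $A\cup B$.

The core of class $r$ will consist of these two edges and the edge of
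$\sigma(X)$ that receives $r$. It can be a claw with center $v$ only if $r$ is
centered at $v$. When $v\in X$, we also need $\ph(\sigma(v))=r$, because
$\sigma(v)$ is the only edge of $\sigma(X)$ at $v$.

\smallskip\noindent\emph{Step 3: Separating the sums on $X$.}
At each $x\in X$, only $\sigma(x)$ lacks a residue. Apply the Exchange Lemma to
the partial sums on $X'=X\setminus\{c^*\}$, with $L=\Z_k$, and give the unused
residue to $\sigma(c^*)$. Now $s$ is injective on $X'$. It remains so if we add
a constant to the residues on all the edges $\sigma(x)$.

If $r$ is centered at $c\in C$, then exactly one of the $k$ constants makes
$\ph(\sigma(c))=r$. If some residue is centered in $A\cup B$, then at most
$k-1$ are centered in $C$, so some constant creates no claw core centered in
$C$. Otherwise, some constant creates at most one. Fix such a constant. There
is now at most one residue $r_0$ whose core can be a claw, however we permute
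the residues on $M$.

If $r_0$ exists, let it be centered at $v_0$. Let $b^*$ be the other end of
$\sigma(v_0)$ if $v_0\in X$, and the other end of $\rho(r_0)$ if $v_0\in B$.
In both cases $b^*\in B$. If $r_0$ does not exist, choose any $b^*\in B$.

\smallskip\noindent\emph{Step 4: Separating the sums on $B$.}
Let $L$ be the set of residues on $M$. Then $|L|=|B|<k$. Apply the Exchange
Lemma to the partial sums on $B\setminus\{b^*\}$ that omit $M$, with this $L$
and with $\tau=s(c^*)$. Redistribute $L$ on $M$ accordingly, giving the unused
residue to the edge at $b^*$. This permutes the sums on $A$ and preserves those
on $C$. Order each class with its core first. The resulting pattern has two
properties.
\begin{enumerate}
\item[(P1)] The map $s$ is injective on each of $X'$ and
$B'=(B\setminus\{b^*\})\cup\{c^*\}$, and these two sets partition
$V(G)\setminus\{b^*\}$.
\item[(P2)] At most one core is a claw, and any such claw has $b^*$ as a leaf.
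\end{enumerate}
Let $T=\{v:s(v)=s(b^*)\}$. By (P1), $|T|\le 3$, and two conflicts can intersect
only if both lie in $T$.

We make one adjustment. Suppose that a core is a claw whose set of leaves is
$T$, and that its class has a fourth edge. Then, in the ordering of that class,
exchange the fourth edge with a core edge not containing $b^*$. Properties (P1)
and (P2) still hold.

\smallskip\noindent\emph{Step 5: Counting the serving edges.}
We check the hypothesis of the Lifting Lemma for a nonempty set $I$ of
conflicts. By $(**)$, we may assume that $|T|=3$ and that $I$ contains two of
the conflicts in $T$. The function $\chi$ of the third is a linear combination
of their two functions, so adding it to $I$ creates no new serving edge. Hence
we may assume that $I$ consists of the three conflicts in $T$ and $j$ further
disjoint pairs. Let $U$ be the set of these $2j+3$ vertices.

Every edge meeting $T$ serves $I$. For an edge at a vertex of $T$ that is not
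the center of a claw core, this follows from $(*)$. If the center $v_0$ lies in
$T$, then $v_0b^*$ has just been covered, and every other edge at $v_0$ serves
$\{v_0,b^*\}$ by $(*)$ and (P2). Since $b^*\in T$, it follows that all three
edges of a claw core serve $I$. Together with $(*)$, this shows that each
vertex of $U\setminus T$ is incident with at least three serving edges. So the
number of serving edges is at least
\[
\tfrac12(3\cdot 4+2j\cdot 3)=3j+6=3|I|-3.
\]
Suppose, for a contradiction, that equality holds and that all serving edges
lie in cores. Then each serving edge has both ends in $U$, each vertex of $T$
has degree 4, and each other vertex of $U$ is incident with exactly three
serving edges.

The adjustment in Step 4 was not made, since it moves an edge meeting $T$ out
of its core. Next, if a core is a claw, then its class has no fourth edge
$e_4$. To see this, suppose that $e_4$ exists. Let $\lambda(v)$ be the number
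of edges of the claw at $v$, minus 3 if $v\in e_4$. Since $e_4$ does not serve
$I$, the function $\lambda$ is constant on $T$. But $\lambda(v)\equiv 1\pmod 3$
exactly when $v$ is a leaf of the claw, and $b^*$ is a leaf. So $T$ is the set
of leaves, and we would have made the adjustment.

It now follows from $(*)$ that every edge meeting $U$ serves $I$, except
possibly an edge joining the two vertices of one of the $j$ pairs. Hence $U$ is
the vertex set of a union of 4-regular components. In particular,
$|U\cap A|=|U\cap B|$. By (P1), we also have $|U\cap X'|=|U\cap B'|$. If
$c^*\notin U$, these equations give $|U\cap C|=-1$, which is impossible. So
$c^*\in U$, and they give $|U\cap C|=1$. Thus $V(K)\subseteq U$, and $K$ is
tight. Both ends of $e_0$ lie in $X'$, so they do not form a conflict.
Therefore $e_0$ serves $I$. But we kept $e_0$ out of the cores in Step 2, a
contradiction. So the Lifting Lemma applies, and the theorem follows.
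\end{proof}

The least minimum degree that forces a graph to be weighted-$0$-antimagic is
therefore 3 or 4. Our argument does not decide between them. For a cubic graph,
part (iii) of the Structure Lemma can fail, and a conflict between adjacent
vertices has only two edges with $\chi\ne 0$ at each end, rather than the three
that our count requires.

\begin{thebibliography}{99}
\small
\bibitem{Alo99} N.~Alon, Combinatorial Nullstellensatz,
\emph{Combin. Probab. Comput.} 8 (1999), 7--29.

\bibitem{AKLRY04} N.~Alon, G.~Kaplan, A.~Lev, Y.~Roditty, and R.~Yuster,
Dense graphs are antimagic, \emph{J. Graph Theory} 47 (2004), 297--309.

\bibitem{BBV15} K.~B\'erczi, A.~Bern\'ath, and M.~Vizer,
Regular graphs are antimagic, arXiv:1504.08146 (2015).

\bibitem{CLPZ16} F.~Chang, Y.-C.~Liang, Z.~Pan, and X.~Zhu,
Antimagic labeling of regular graphs, \emph{J. Graph Theory} 82 (2016),
339--349.

\bibitem{Cra09} D.~W.~Cranston, Regular bipartite graphs are antimagic,
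\emph{J. Graph Theory} 60 (2009), 173--182.

\bibitem{Cra13} D.~W.~Cranston, Regular graphs of odd degree are antimagic,
arXiv:1303.4850 (2013).

\bibitem{CLZ15} D.~W.~Cranston, Y.-C.~Liang, and X.~Zhu,
Regular graphs of odd degree are antimagic, \emph{J. Graph Theory} 80 (2015),
28--33.

\bibitem{DY26} K.~Deng and X.~Yu, Weighted antimagic labelings of graphs of
minimum degree at least seven, arXiv:2612.08507 (2026).

\bibitem{Ecc16} T.~Eccles, Graphs of large linear size are antimagic,
\emph{J. Graph Theory} 81 (2016), 236--261.

\bibitem{ERT80} P.~Erd\H{o}s, A.~L.~Rubin, and H.~Taylor, Choosability in
graphs, \emph{Congr. Numer.} 26 (1980), 125--157.

\bibitem{Fav85} O.~Favaron, On a conjecture of Fink and Jacobson concerning
$k$-domination and $k$-dependence, \emph{J. Combin. Theory Ser. B} 39 (1985),
101--102.

\bibitem{GS26} Y.~Gao and S.~Shan, Proof of the antimagic labeling conjecture
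for graphs and digraphs of large order, arXiv:2612.27761 (2026).

\bibitem{Hal52} M.~Hall, Jr., A combinatorial problem on abelian groups,
\emph{Proc. Amer. Math. Soc.} 3 (1952), 584--587.

\bibitem{HR90} N.~Hartsfield and G.~Ringel, \emph{Pearls in Graph Theory},
Academic Press, Boston, 1990.

\bibitem{LZ14} Y.-C.~Liang and X.~Zhu, Antimagic labeling of cubic graphs,
\emph{J. Graph Theory} 75 (2014), 31--36.

\bibitem{MZ18} M.~Matamala and J.~Zamora, Weighted antimagic labeling,
\emph{Discrete Appl. Math.} 245 (2018), 194--201.

\bibitem{WZ12} T.-L.~Wong and X.~Zhu, Antimagic labelling of vertex weighted
graphs, \emph{J. Graph Theory} 70 (2012), 348--359.

\bibitem{WY26} Wu and Yang, Proof of the weighted permanent conjecture,
arXiv:2612.29378 (2026).

\bibitem{Hyp26} Weak and strong edge weightings of hypergraphs and the list
1-2-3 conjecture via Saxton's permanent conjecture, arXiv:2612.32632 (2026).
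\end{thebibliography}

\end{document}
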